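# Odoni's conjecture over $\mathbb Z$ and over $\mathbb Q^{\rm ab}$, and the density of surjective arboreal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ there is a monic polynomial of degree $d$ with integer coefficients whose arboreal Galois representation over $\mathbb Q$ is surjective. For even $d\ge4$, such polynomials are Zariski dense in the moduli space of polynomials of degree $d$. The new cases follow from a strong approximation theorem over global fields. We also prove Odoni's conjecture over $\mathbb Q^{\rm ab}$ in every degree, and over every abelian extension of a number field in every degree $d\ge4$.

## 1. Introduction

Let $K$ be a field with absolute Galois group $G_K$, let $f\in K[x]$ have degree $d\geq 2$, and let $t\in K$. Write $f^n$ for the $n$-th iterate. If all $f^n-t$ are separable, their roots form a rooted $d$-ary tree $T$. We call $(f,t)$ *maximal over $K$* if this holds and $G_K\to\operatorname{Aut}(T)$ is surjective. Replacing $f$ by $f(x+t)-t$ moves the base point to $0$.

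Odoni [O1, Conjecture 7.5] conjectured that over every Hilbertian field of characteristic $0$ there is a monic $f$ of each degree with $(f,0)$ maximal. Jones [J, Conjecture 2.2] stated a version over $\mathbb Q$ that requires $f\in\mathbb Z[x]$.

### Previous results

* Kadets [K] proved Odoni's conjecture over $\mathbb Q$ for even $d\ge20$. Benedetto and Juul [BJ] proved it over a number field $K$ when $d$ is even or $\mathbb Q(\sqrt d,\sqrt{d-2})\not\subset K$.
* Specter [Sp] proved it in all degrees over every algebraic extension of $\mathbb Q$ unramified outside finitely many primes. This is the strongest previous existence theorem. The polynomials in [K], [BJ] and [Sp] have non-integral coefficients.
* The integral version was known for $d=2$ (Odoni [O2]; see also Stoll [St]) and for prime $d$ (Looper [L]). Looper obtained many composite degrees assuming Vojta's conjecture. I know of no unconditional result in any composite degree.
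* Dittmann and Kadets [DK] showed that Odoni's conjecture fails for some Hilbertian algebraic extensions of $\mathbb Q$, and Gotshall [G] extended this.
* Function field analogues are studied in [HJ] and [P].

The examples in [K], [BJ], [Sp] and [L] lie in families with at most three parameters. For $d\ge4$ they all have a multiple critical point.

### New results

Let $d\ge4$ and write $d=2k+2+e$ with $e\in\{0,1\}$. Let $X_d$ be the variety of pairs $(f,t)$ with
$$t\ne0,\qquad f=x^{e+1}(x-t)h(x),\qquad h\text{ monic of degree }2k .$$
It is an open subset of affine space of dimension $d-1-e$.

For a place $v$ of a global field $K$, let $U_v\subset X_d(K_v)$ consist of the pairs for which $f'/x^e$ is separable and is a product of polynomials of degrees $1,k,k$ over $K_v$. This set is open, because factorizations into coprime factors persist under small perturbations.

**Theorem A.** *Let $d\ge4$, and let $K$ be a global field of characteristic $0$ or greater than $d$. Let $E/K$ be a separable algebraic extension unramified outside a finite set $\Sigma$ of places. Let $S$ be a finite set of places, let $w\notin S$ be a place, and let $\Omega_v\subset U_v$ be nonempty and open for each $v\in S$. Then there is $(f,t)\in X_d(K)$ such that*

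1. *$(f,t)\in\Omega_v$ for all $v\in S$;*
2. *$f$ and $t$ are integral at every finite place outside $S\cup\{w\}$;*
3. *$(f,t)$ is maximal over $E$.*

**Corollary 1.** *For every $d\ge2$ there is a monic $f\in\mathbb Z[x]$ of degree $d$ with $(f,0)$ maximal over $\mathbb Q$. If $d\ge4$ and $E$ is a number field, infinitely many such $f$ have $d-1$ distinct critical points and remain maximal over $E$.*

For example, one can take $x^4-24x^3-5400x^2+194400x+60$ over $\mathbb Q$ (Example 4.4).

Let $\mathcal P_d$ be the $(d-1)$-dimensional moduli space of complex polynomials of degree $d$ up to affine conjugacy.

**Corollary 2.** *Let $d\ge4$ be even.*

1. *The monic $f\in\mathbb Z[x]$ with $(f,0)$ maximal over $\mathbb Q$ are Zariski dense in $\mathcal P_d$.*
2. *The monic $f\in\mathbb Z[i,\frac12][x]$ with $(f,0)$ maximal over $\mathbb Q(i)$ are dense in $\mathcal P_d$ for the complex topology.*

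*For odd $d\ge5$, both closures contain the hypersurface of polynomials having a finite fixed critical point.*

Abelian extensions of number fields are Hilbertian, by Kuyk's theorem [FJ, §16.11]. They can be ramified at infinitely many primes, and then Specter's theorem does not apply.

**Theorem B.** *Let $d$ and $K$ be as in Theorem A, and let $E/K$ be any abelian extension. Then there is a monic $f\in E[x]$ of degree $d$ with $(f,0)$ maximal over $E$. For $E=\mathbb Q^{\rm ab}$ this holds for every $d\ge2$, and for $d\ge4$ one can take $f\in\mathbb Z[i][x]$.*

Our base points are preperiodic, so we do not obtain density in the space of all pairs $(f,t)$. Density in all of $\mathcal P_d$ for odd $d$ is also left open.

### Method

Several ingredients come from earlier work. Strictly preperiodic base points and Eisenstein primes are used in [L], [K], [Sp] and [BJ], and the former go back to [O2]. Rescaling a fixed polynomial appears in [Sp]. The reduction to sign characters is from [K], and the local argument for double transitivity is adapted from [L, §4].

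The obstacle to density is that one cannot control the primes shared by different critical orbits. The earlier constructions avoid it by having essentially one critical orbit that affects the discriminants modulo squares.

We allow many simple critical points, but pair them by conjugation over a quadratic field $K(\sqrt\delta)$. This condition holds on a Zariski dense set. Hilbert reciprocity then gives, at each level, a prime *inert* in $K(\sqrt\delta)$ at which one unpaired critical orbit meets $t$ to odd order. The paired orbits may also cause ramification there, but their contribution is even. Proposition 2.3 shows that this is enough.

We freely use weak and strong approximation, Chebotarev's theorem, and the product formula for quadratic Hilbert symbols $(\cdot,\cdot)_v$.

## 2. Group theory

In this section $d\ge2$. Let $V_m$ be level $m$ of $T$, let $T_n=V_0\cup\dots\cup V_n$, and let $W_n=\operatorname{Aut}(T_n)$. Write $V_m(\beta)$ for the set of descendants of $\beta$ in $V_m$, counting $\beta$ as its own descendant. Write $\operatorname{sgn}_m$ for the sign of the action on $V_m$.

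**Lemma 2.1.** *Let $Z\subset T_n$ contain the root and be closed under taking parents. Let $H\le W_n$ be its pointwise stabilizer. Every homomorphism $\psi:H\to\{\pm1\}$ is a product of the signs of the actions of $H$ on some of its orbits.*

*Proof.* We induct on $n$, the case $n=0$ being trivial. The kernel of $H\to W_{n-1}$ is generated by transpositions of sibling leaves outside $Z$. Each of these is supported in one $H$-orbit.

Two such transpositions $(u\,u')$ and $(z\,z')$ supported in the same orbit are conjugate in $H$: first move $u$ to $z$, then permute the siblings of $z$ outside $Z$. So on this kernel $\psi$ agrees with a product of signs of orbits in $V_n$.

After dividing by that product, $\psi$ factors through the image of $H$ in $W_{n-1}$. This image is the pointwise stabilizer of $Z\cap T_{n-1}$, so induction applies. ∎

**Lemma 2.2.** *Let $(f,t)$ be maximal over a field $K$ of characteristic not $2$, and let $E/K$ be abelian. Suppose that for every nonempty finite set $I$ of positive integers, $\prod_{m\in I}\operatorname{sgn}_m$ is nontrivial on $G_E$. Equivalently, suppose that $\prod_{m\in I}\operatorname{disc}(f^m-t)$ is never a square in $E$. Then $(f,t)$ is maximal over $E$.*

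*Proof.* The image of $G_E$ in $W_n$ is normal with abelian quotient. Since $W_n$ is generated by involutions, a nontrivial such quotient has a nontrivial quadratic character. By Lemma 2.1, that character is a product of some of the $\operatorname{sgn}_m$. ∎

For $n\ge1$, call $\tau\in\operatorname{Aut}(T)$ **$n$-odd** if there is a path $\beta_0,\dots,\beta_{n-1}$, with $\beta_j\in V_j$, such that:

* **(a)** $\tau$ fixes every child of $\beta_j$ for $j\le n-2$, and acts on the children of $\beta_{n-1}$ as a transposition;
* **(b)** for each $j$, $\tau$ is even on $V_m(\beta_j)$ for $j\le m<n$, and odd on $V_n(\beta_j)$;
* **(c)** for $1\le j\le n-1$, the vertex $\beta_j$ has a sibling $\beta_j'$ all of whose descendants in $T_n$ are fixed by $\tau$.

An element acting on $T_n$ as a single transposition of leaves is $n$-odd. In general an $n$-odd element may act nontrivially on $T_{n-1}$.

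**Proposition 2.3.** *Let $G\le\operatorname{Aut}(T)$ be closed. Suppose that*

1. *$G$ is transitive on each level, and each level has a vertex whose stabilizer acts primitively on its children;*
2. *$G$ contains an $n$-odd element for each $n\ge1$.*

*Then $G=\operatorname{Aut}(T)$.*

*Proof.* Let $G_n$ be the image of $G$ in $W_n$, and assume inductively that $G_{n-1}=W_{n-1}$. Put $V=V_{n-1}$ and
$$A=\ker(G_n\to G_{n-1})\le\prod_{\alpha\in V}S_d .$$
We must show that $A$ is the whole product. Fix an $n$-odd $\tau\in G$, with its vertices $\beta_j,\beta'_j$.

*Step 1: the sign map $A\to\{\pm1\}^V$ is onto.* Let $R$ be the set of subsets $J\subset V$ such that every element of $A$ is even on the set of children of $J$. Then $R$ is closed under symmetric difference. It is stable under $W_{n-1}$, because $A$ is normal in $G_n$. Suppose that $R$ contains a nonempty set $J$.

If $J=V$, then $\operatorname{sgn}_n$ on $G_n$ factors through $W_{n-1}$. By Lemma 2.1 it is a product of characters $\operatorname{sgn}_m$ with $m<n$. This contradicts (b) for $j=0$.

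If $J\ne V$, let $j\ge1$ be least such that $J$ is a union of sets $V_{n-1}(\beta)$ with $\beta\in V_j$. There are siblings $\beta,\beta'\in V_j$ with $V_{n-1}(\beta)\subset J$ and $V_{n-1}(\beta')\cap J=\emptyset$. Let $s\in W_{n-1}$ exchange their subtrees and fix everything else. Then
$$J\,\triangle\, sJ=V_{n-1}(\beta)\cup V_{n-1}(\beta')\in R .$$
Since $W_{n-1}$ is transitive on pairs of siblings in $V_j$, we may assume $(\beta,\beta')=(\beta_j,\beta_j')$.

On the subgroup of $G_n$ fixing $\beta_j$ and $\beta'_j$, let $\psi$ be the sign of the action on $V_n(\beta_j)\cup V_n(\beta_j')$. By (b) and (c), $\psi(\tau)=-1$.

On the other hand, $\psi$ is trivial on $A$. It therefore factors through the pointwise stabilizer $H$ of $\{\beta_0,\dots,\beta_j,\beta_j'\}$ in $W_{n-1}$. Apart from fixed points, the orbits of $H$ on $V_m$, for $m<n$, have the forms
$$V_m(\beta_{i-1})\setminus V_m(\beta_i)\ \ (1\le i<j),\qquad V_m(\beta_j),\qquad V_m(\beta_j'),$$
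$$V_m(\beta_{j-1})\setminus\bigl(V_m(\beta_j)\cup V_m(\beta_j')\bigr).$$
By (b) and (c), $\tau$ is even on each of them. Lemma 2.1 gives $\psi(\tau)=1$, a contradiction. Thus $R=\{\emptyset\}$, which proves Step 1.

*Step 2.* By hypothesis 1 and (a), the stabilizer of $\beta_{n-1}$ acts on its children as a primitive group containing a transposition. This group is $S_d$. By transitivity the same holds at every $\alpha\in V$.

The projection of $A$ to each factor is thus normal in $S_d$. By Step 1 it contains an odd permutation. Every proper normal subgroup of $S_d$ consists of even permutations, so the projection is onto.

Order $V$, and suppose that $A$ surjects onto the first $r-1$ factors. Let $A'$ be its projection to the first $r$ factors. The kernel of $A'\to S_d^{r-1}$ is a normal subgroup of the $r$-th factor. If it were proper, the $r$-th sign would factor through $S_d^{r-1}$. It would then be a product of the other signs, contrary to Step 1. Hence $A'=S_d^r$, and induction on $r$ finishes the proof. ∎

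## 3. Inertia groups

From now on $d\ge4$, and $K$ is a global field of characteristic $0$ or greater than $d$. For a finite place $v$, we write $v(\cdot)$ for the normalized valuation, $\mathcal O_v\subset K_v$ for the valuation ring, and $\kappa_v$ for the residue field. Let $I_v\le G_K$ be an inertia group. If $E/K$ is unramified at $v$, then $I_v\le G_E$.

**Lemma 3.1.** *Let $f\in K[x]$ be monic of degree $d$ with $f(0)=0$. Let $q,\ell$ be finite places at which $f$ is integral and $t\in K$ is a uniformizer. Suppose that*
$$f\equiv x^d \pmod q,\qquad f\equiv x^{d-1}(x-b)\pmod\ell,\quad b\not\equiv0 \pmod \ell.$$
*Then all $f^n-t$ are separable, and every subgroup of $G_K$ containing $I_q$ and $I_\ell$ satisfies hypothesis 1 of Proposition 2.3.*

*Proof.* The polynomial $f^n-t$ is Eisenstein over the maximal unramified extension $K_q^{\rm nr}$, and its degree is nonzero in $K$. So it is separable, and $I_q$ is transitive on its roots.

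We construct vertices $\alpha_n\in V_n$ such that $\alpha_n$ is a uniformizer of $M_n=K_\ell^{\rm nr}(\alpha_n)$. Take $\alpha_0=t$. Given $\alpha_n$, Hensel's lemma factors $f-\alpha_n$ over $M_n$ as a linear polynomial times an Eisenstein polynomial of degree $d-1$. Let $\alpha_{n+1}$ be a root of the latter.

Thus the stabilizer of $\alpha_n$ in $I_\ell$ has orbits of sizes $1$ and $d-1$ on the children of $\alpha_n$. Together with transitivity on $V_{n+1}$, this makes the stabilizer of $\alpha_n$ in our subgroup doubly transitive on its children, hence primitive. ∎

Now fix any $e\ge0$ and $k\ge1$ with $d=2k+2+e$. Let $F$ be monic of degree $d$ and divisible by $y^{e+1}$. Let $c_0,\dots,c_{2k}$ be the roots of $F'/y^e$, with multiplicity, and put
$$\Delta(F)=\prod_{i\ne j}\bigl(F(c_i)-F(c_j)\bigr).$$
This is a polynomial in the coefficients of $F$, and **it is not identically zero**. Indeed, regard the $c_i$ as independent variables. If all of them except $c_i$ vanish, then $F(c_i)-F(c_j)=-c_i^d/(d-1)$. So each factor is a nonzero polynomial.

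A **shape** over $K$ is a triple $(F,\theta,\delta)$, with $F\in K[y]$ and $\theta,\delta\in K^\times$, such that $F(0)=F(\theta)=0$ and $\Delta(F)\ne0$, together with a factorization
$$F'=d\,y^e(y-\gamma)N(y),\qquad N=g_0^2-\delta g_1^2 .$$
Here $\gamma\in K$, the polynomial $g_0\in K[y]$ is monic of degree $k$, and $g_1\in K[y]$ has degree less than $k$.

A place is **regular** for the shape if it is finite of residue characteristic greater than $d$, the data $\gamma,g_0,g_1$ are integral there, and $\theta,\delta,\Delta(F)$ are units. Almost all places are regular, and $F$ is integral at each of them.

**Lemma 3.2.** *Let $(f,t,\delta)$ be a shape, with $f'=d\,x^e(x-C)N$. Let $v$ be a regular place at which $\delta$ is not a square.*

1. *If $\beta\in\mathcal O_v^\times$ and $f^r-\beta$ is separable, then*
$$v\bigl(\operatorname{disc}(f^r-\beta)\bigr)\equiv\sum_{i=1}^r d^{\,r-i}\,v\bigl(f^i(C)-\beta\bigr)\pmod 2 .$$
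2. *If all $f^m-t$ are separable and $v(f^n(C)-t)$ is odd, where $n\geq1$, then $I_v$ contains an $n$-odd element.*

*Proof.* (1) The chain rule gives
$$\operatorname{disc}(f^r-\beta)=\pm d^{\,rd^r}\prod_{i=1}^r\ \prod_{f'(c)=0}\bigl(f^i(c)-\beta\bigr)^{d^{r-i}},\tag{3.1}$$
where critical points are counted with multiplicity. The roots of $x^e$ contribute units. For each $i$, the product of $f^i(c)-\beta$ over the roots of $N=(g_0+\sqrt\delta g_1)(g_0-\sqrt\delta g_1)$ is a nonzero norm from the unramified quadratic extension $K_v(\sqrt\delta)$. It therefore has even valuation.

(2) The order of $W_n$ is prime to the residue characteristic, so the image of $I_v$ in $W_n$ is cyclic. Let $\tau\in I_v$ generate it.

Say that $z\in\overline{\kappa_v}$ has *level* $j$ if $f^j(z)\equiv t$. Since $t\mapsto0\mapsto0$ and $t\not\equiv0$, a point has at most one level, and $0$ has none. Consequently a forward orbit meets a given level at most once. The reduction of $C$ has level $n$.

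*Claim: if $z\in\kappa_v$ has a level, the only possible multiple root of $f-z$ modulo $v$ is $C$, and its multiplicity is at most two.*

The critical point $0$ is excluded because $z\ne0$. Since $\Delta(f)$ is a unit, the roots of $(x-C)N$ are distinct modulo $v$ and have distinct images under $f$. Frobenius exchanges the two factors $g_0\pm\sqrt\delta g_1$, so it moves every root $c$ of $N$ modulo $v$. Hence it moves $f(c)$, and so $f(c)\ne z$. Finally $C\not\equiv0$, so $C$ is a simple root of $f'$ modulo $v$. This proves the claim.

Put $\beta_0=t$. Suppose that $j\le n-2$ and that $\beta_j\in V_j\cap\mathcal O_v$ satisfies $\beta_j\equiv f^{n-j}(C)$. Since $f(C)$ has level $n-1\ne j$, the claim shows that $f-\beta_j$ is separable modulo $v$. So the children of $\beta_j$ lie in $K_v^{\rm nr}$ and have distinct reductions. By Hensel's lemma one of them, $\beta_{j+1}$, lies in $\mathcal O_v$ and is congruent to $f^{n-j-1}(C)$. This defines the path. We verify the three conditions.

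*Condition (b).* By construction $\beta_j$ is a simple root of $f^j-t$ modulo $v$. Therefore
$$v\bigl(f^{n-j}(C)-\beta_j\bigr)=v\bigl(f^n(C)-t\bigr),$$
which is odd. For $i\ne n-j$, comparing levels shows that $f^i(C)-\beta_j$ is a unit. By part (1), $\operatorname{disc}(f^{m-j}-\beta_j)$ has even valuation for $m<n$ and odd valuation for $m=n$. This parity determines the sign of $\tau$ on $V_m(\beta_j)$.

*Condition (a).* For $j\le n-2$, the children of $\beta_j$ lie in $K_v^{\rm nr}$, so they are fixed. By the claim, $\tau$ moves at most two children of $\beta_{n-1}$. By (b) it is odd on those children, so it acts as a transposition.

*Condition (c).* For $j\ge1$, the $d-1$ siblings of $\beta_j$ have distinct reductions of level $j$. The orbits of $0$ and $C$ meet none of these reductions. The orbit of each of the $2k\le d-2$ roots of $N$ meets at most one. So some sibling $\beta_j'$ lies on no critical orbit modulo $v$. By (3.1), every $f^r-\beta_j'$ has unit discriminant and hence splits over $K_v^{\rm nr}$. Thus $\tau$ fixes all descendants of $\beta'_j$. ∎

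## 4. Reciprocity

Given a shape $(F,\theta,\delta)$ and $\lambda\in K^\times$, put
$$f(x)=\lambda^dF(x/\lambda),\qquad t=\lambda\theta,\qquad C=\lambda\gamma,\qquad \varphi=\lambda^{d-1}F .$$
Then $(f,t,\delta)$ is again a shape. A regular place of $(F,\theta,\delta)$ with $v(\lambda)=0$ is regular for it. Since $f(\lambda y)=\lambda\varphi(y)$, we have
$$a_n:=1-\frac{f^n(C)}{t}=1-\frac{\varphi^n(\gamma)}{\theta}\qquad(n\ge1).$$

**Proposition 4.1.** *Let $E/K$ be separable algebraic and unramified outside $\Sigma$. Let $B\supset\Sigma$ be a finite set of places and $\ell\notin B$ a finite place. Suppose that:*

1. *every $v\notin B\cup\{\ell\}$ is regular for $(F,\theta,\delta)$ and has $v(\lambda)\ge0$;*
2. *at some finite place $q\notin\Sigma$, $f$ is integral, $f\equiv x^d$, and $t$ is a uniformizer;*
3. *at $\ell$, the residue characteristic is odd, $\delta$ is a nonsquare unit, $t$ is a uniformizer, $f$ and $C$ are integral, $f\equiv x^{d-1}(x-b)$ with $b\not\equiv0$, and $f(C)\equiv C\not\equiv0$;*
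4. *$(\delta,a_n)_v=1$ for all $v\in B$ and $n\ge1$.*

*Then for each $n\geq 1$ there is a place $v_n\notin B\cup\{\ell\}$ at which $\lambda$ is a unit, $\delta$ is a nonsquare, and $f^n(C)-t$ has odd valuation. Moreover, $(f,t)$ is maximal over $E$.*

*Proof.* By Lemma 3.1, $f^n-t$ is separable. As $C$ is a critical point of $f^n$, it follows that $a_n\ne0$, so condition 4 makes sense.

At $\ell$, every $f^n(C)$ is a unit. Thus $a_n$ has valuation $-1$, and $(\delta,a_n)_\ell=-1$. If $v\notin B\cup\{\ell\}$ and $v(\lambda)>0$, then $\varphi\equiv0$ and $a_n\equiv1$, so $(\delta,a_n)_v=1$.

By the product formula, $(\delta,a_n)_{v_n}=-1$ for some $v_n\notin B\cup\{\ell\}$ at which $\lambda$ is a unit. There $\delta$ and $t$ are units and the residue characteristic is odd. So $\delta$ is a nonsquare and $f^n(C)-t$ has odd valuation.

The group $G_E$ contains $I_q$, $I_\ell$ and every $I_{v_n}$. Now apply Lemmas 3.1 and 3.2 and Proposition 2.3. ∎

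Condition 4 holds at any place where $\delta$ is a square. The next two lemmas supply the other local conditions.

**Lemma 4.2.** *Fix a shape and a place $v$. If $\lambda$ is sufficiently small at $v$, then every $a_n$ is a nonzero square in $K_v$. If $v$ is finite, then $f$ and $t$ are also integral at $v$.*

*Proof.* Choose a compact neighbourhood $D$ of $0$ in $K_v$ with $1-D/\theta\subset K_v^{\times2}$. For small $\lambda$ we have $\varphi(D\cup\{\gamma\})\subset D$. Also, $t$ and the nonleading coefficients of $f$ tend to $0$ with $\lambda$. ∎

Call a finite place $\ell$ **special** if its residue characteristic exceeds $d$ and some $C_0\in\kappa_\ell$ satisfies $C_0^{d-1}=1-d$. By Chebotarev's theorem, infinitely many special places split completely in any given finite separable extension.

**Lemma 4.3.** *Let $\ell$ be special. Suppose that at $\ell$ the polynomial $N$ is integral, $\gamma$ has valuation $-1$, and $\lambda\gamma\equiv C_0$. Then $\lambda$ is a uniformizer, $f$ is integral, and*
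$$f\equiv x^{d-1}\Bigl(x-\frac{d\,C_0}{d-1}\Bigr),\qquad f(C)\equiv C\equiv C_0\not\equiv 0 .$$

*Proof.* Since $C_0\neq0$, the element $\lambda$ is a uniformizer. So
$$f'=d\,x^e(x-C)\lambda^{2k}N(x/\lambda)\equiv d\,x^{d-2}(x-C_0).$$
Integrating with $f(0)=0$ gives the formula for $f$. Then $f(C_0)\equiv-C_0^d/(d-1)=C_0$. ∎

**Example 4.4.** Take $K=E=\mathbb Q$, $\theta=1$, $\delta=3$, $\lambda=-60$ and
$$F=y^4-\tfrac{18}5y^3+\tfrac{33}{10}y^2-\tfrac7{10}y,\qquad F'=4\bigl(y-\tfrac7{10}\bigr)\bigl((y-1)^2-\tfrac34\bigr).$$
Then $f=x^4+216x^3+11880x^2+151200x$, $t=-60$, $C=-42$ and $f(C)=2^4\,3^7\,7^2$.

The identity $F(c_0)-F(c_1)=\frac13(c_0-c_1)^3(2c_2-c_0-c_1)$ and its permutations show that all primes outside $\{2,3,5,11,37\}$ are regular. Conditions 1–3 of Proposition 4.1 hold with $q=3$, $\ell=5$ and $B=\{\infty,2,3,11,37\}$.

For condition 4, note that $3$ is a square at $\infty$, $11$ and $37$. Since $144\mid f^n(C)$, we have $a_n\equiv1$ modulo $3$ and modulo $4$, so the symbols at $3$ and $2$ are trivial too. Hence
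$$f(x-60)+60=x^4-24x^3-5400x^2+194400x+60$$
is maximal over $\mathbb Q$ with base point $0$.

## 5. Proof of Theorem A and its corollaries

Here $e\in\{0,1\}$ and $\theta=1$. Choose a special place $\ell\notin S\cup\Sigma\cup\{w\}$. By weak approximation, choose $\delta\in K^\times$ that is a square at every place of $S\cup\{w\}$ and a nonsquare unit at $\ell$.

**Step 1: parametrizing shapes.** Using formal integration, define linear forms on polynomials of degree at most $2k$ by
$$Q_i(N)=\int_0^1y^{e+i}N(y)\,dy\qquad(i=0,1).$$
The denominators are at most $d$, so they are invertible. If $F(0)=0$ and $F'=d\,y^e(y-\gamma)N$, then
$$F(1)=0\iff Q_1(N)=\gamma\,Q_0(N).\tag{5.1}$$

The pairs $g=(g_0,g_1)$ form an affine space of dimension $2k$. Put $N=g_0^2-\delta g_1^2$. Where $Q_0(N)\ne0$, set $\gamma=Q_1(N)/Q_0(N)$ and let $F_g$ be the resulting polynomial. It depends rationally on $g$ and satisfies $F_g(0)=F_g(1)=0$.

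We need two observations.

* Over a field containing $\sqrt\delta$, any product $h_1h_2$ of monic polynomials of degree $k$ equals $g_0^2-\delta g_1^2$, with $g_0=(h_1+h_2)/2$ and $g_1=(h_1-h_2)/(2\sqrt\delta)$.
* The forms $Q_0,Q_1$ are independent on the span of $1$ and $y$, with determinant $1/((e+1)(e+2)^2(e+3))$. So for each $\gamma$ there is $L$ of degree at most $1$ with $Q_0(L)=1$ and $Q_1(L)=\gamma$. Replacing $N$ by $N+\varepsilon L$ preserves monicity and the equation in (5.1), and it adds $\varepsilon$ to $Q_0(N)$.

These imply that $\Delta(F_g)$ is not identically zero. Indeed, choose $F$ over $\overline K$ with $\Delta(F)\ne0$. Then $F\ne y^d$, so after rescaling we may assume $F(1)=0$. Factor $F'$ as above and replace $N$ by $N+\varepsilon L$. For almost all $\varepsilon$, both $\Delta$ and $Q_0$ are nonzero, and the resulting polynomial is some $F_g$.

**Step 2: the places of $S$.** Let $v\in S$. Each point of $X_d(K_v)$ is uniquely of the form $(\lambda^dF(x/\lambda),\lambda)$ with $F(1)=0$. In these coordinates $\Omega_v$ contains a product $\mathcal F_v\times\Lambda_v$ of nonempty open sets.

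Take $F\in\mathcal F_v$. By the definition of $U_v$, we have $F'=d\,y^e(y-\gamma)h_1h_2$, with $h_1,h_2$ coprime and monic of degree $k$ over $K_v$. A small perturbation by $\varepsilon L$ keeps $F$ in $\mathcal F_v$, keeps such a factorization, and makes $Q_0\ne0$. Since $\sqrt\delta\in K_v$, the set of $g\in K_v^{2k}$ with $Q_0\ne0$ and $F_g\in\mathcal F_v$ is nonempty and open.

**Step 3: the place $\ell$.** For $s,u\in\mathcal O_\ell$, take $g_0=y^{k-1}(y-s)$ and $g_1=uy^{k-1}$. Then $y^eN=y^{d-4}((y-s)^2-\delta u^2)$. Put $m_i=1/(d-3+i)$ and
$$\rho=m_0m_2-m_1^2=\frac1{(d-1)(d-2)^2(d-3)}\in\mathcal O_\ell^\times .$$
Direct computation gives
$$m_0Q_0=(m_0s-m_1)^2-\delta(m_0u)^2+\rho,$$
$$m_0Q_1-m_1Q_0=m_0m_3-m_1m_2-2\rho s .$$
Since $\delta$ is a nonsquare, $Q_0=0$ is a smooth conic with $|\kappa_\ell|+1>2$ affine points over $\kappa_\ell$. By the second identity, $Q_1$ vanishes on it for at most one value of $s$, hence at no more than two points.

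Choose a point of the conic where $Q_1\ne0$. By Hensel's lemma, lift it so that $Q_0$ is a uniformizer. Then $\gamma$ has valuation $-1$.

Thus the set of $g\in\mathcal O_\ell^{2k}$ for which $\gamma$ has valuation $-1$ is nonempty and open. By Step 1, it remains so after imposing $\Delta(F_g)\ne0$.

**Step 4: globalization.** By weak approximation, choose $g\in K^{2k}$ in the open sets of Steps 2 and 3. Then $(F_g,1,\delta)$ is a shape. Let $B$ consist of $S\cup\Sigma\cup\{w\}$ and all nonregular places other than $\ell$. Choose $q\notin B\cup\{\ell\}$.

By strong approximation away from $w$, there is $\lambda\in K$ such that:

* $\lambda\in\Lambda_v$ for $v\in S$;
* $\lambda\gamma\equiv C_0$ at $\ell$, and $\lambda$ is a uniformizer at $q$;
* $\lambda$ is small enough for Lemma 4.2 at each place of $B\setminus(S\cup\{w\})$;
* $\lambda$ is integral at every remaining place other than $w$.

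Condition 1 of Proposition 4.1 holds by construction, and condition 2 holds because $q$ is regular. Condition 3 follows from Lemma 4.3. Condition 4 follows from Lemma 4.2 and the choice of $\delta$.

So $(f,t)$ is maximal over $E$. It lies in each $\Omega_v$, and it is integral at every finite place outside $S\cup\{w\}$. This proves Theorem A. ∎

**Proof of Corollary 1.** For $d=2$, use $x^2-x+1$ [O2]. For $d=3$, use $x^3+6x^2-6$ [L, Theorem 1.1].

Let $d\ge4$. Choose a point of $X_d(\overline{\mathbb Q})$ with $\Delta\ne0$. Choose a prime $p$ at which its coordinates are integral and which splits completely in the field generated by its coordinates and critical points. Then the $p$-integral points of $U_p$ form a nonempty open set.

Given a proper closed subvariety $Y\subset X_d$, let $\Omega_p$ be the part of this set outside $Y$. Apply Theorem A with $K=\mathbb Q$, $S=\{p\}$ and $w=\infty$. We conclude that **the integer points of $X_d$ that are maximal over $E$ are Zariski dense in $X_d$.**

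Separability of $f'$ is a nonempty Zariski open condition on $X_d$: it holds when $\Delta(f)\,h(0)\neq0$. The corollary follows by applying the injective map $(f,t)\mapsto f(x+t)-t$. ∎

**Proof of Corollary 2.** A complex polynomial with a chosen finite fixed point is conjugate to a monic $f$ with that fixed point at $0$. Unless $f=x^d$, it has a nonzero root $t$. So the image of $X_d(\mathbb C)$ is dense in $\mathcal P_d$ for even $d$, and dense in the stated hypersurface for odd $d$.

Part 1 now follows from the Zariski density just proved. For part 2, apply Theorem A with $K=E=\mathbb Q(i)$, $S=\{\infty\}$ and $w=(1+i)$. Here $U_\infty$ is dense in $X_d(\mathbb C)$. ∎

## 6. Proof of Theorem B

### Degrees $d\ge4$

Suppose first that $E/K$ has no quadratic subextension. Then nonsquares of $K$ remain nonsquares in $E$, so Theorem A over $K$ and Lemma 2.2 give the result.

Otherwise, let $K'\subset E$ be quadratic over $K$, with conjugation $z\mapsto\bar z$. We construct $f\in K[x]$ with a base point $t\in K'$, using shapes with $k=1$ and $e=d-4$. Choose a special place $\ell$ of $K$ that splits in $K'$ into $\ell_1$ and $\ell_2$.

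**Step 1: a local model.** There is $r_0\in\kappa_\ell$ for which
$$P(y)=(d-1)y^2-(d-2)(r_0+1)y+(d-3)r_0$$
is irreducible. Indeed, $\operatorname{disc}P$ is a quadratic polynomial in $r_0$ with leading coefficient $(d-2)^2$ and discriminant $-16(d-1)(d-3)\ne0$. The sum of the quadratic character over its values is therefore $-1$, so some value is a nonsquare.

Let $\mathcal U\subset K_\ell^3$ be the set of $(r,\theta_1,\theta_2)$ with $r\equiv r_0$, $\theta_1\equiv1$, $\theta_2$ of valuation $-1$, and $\Delta(F)\ne0$, where
$$F=y^{d-3}(y-r)(y-\theta_1)(y-\theta_2).$$
This set is open. It is nonempty because $\Delta$ is not identically zero.

On $\mathcal U$, the cubic $-F'/(\theta_2y^{d-4})$ is integral, with leading coefficient $-d/\theta_2$ and reduction $P$. Hensel's lemma gives
$$F'=d\,y^{d-4}(y-\gamma)N,\qquad N\equiv\frac{P}{d-1},\qquad \frac{\gamma}{\theta_2}\equiv\frac{d-1}{d},\tag{6.1}$$
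with $N$ monic and integral. In particular, $\gamma$ is the only critical point of valuation $-1$.

**Step 2: a global shape.** Fix a point of $\mathcal U$. The equation $F'(\gamma)=0$ reads
$$\frac{d-3}{\gamma}+\frac1{\gamma-r}+\frac1{\gamma-\theta_1}+\frac1{\gamma-\theta_2}=0 .$$
It expresses $r$ as a rational function of $(\gamma,\theta_1,\theta_2)$ that is symmetric in $\theta_1,\theta_2$ and regular at our point.

By weak approximation, replace $\gamma$ by a nearby element of $K$, and choose $\theta\in K'$ close to $\theta_i$ at $\ell_i$ for $i=1,2$. Define $r\in K$ by this rational function. For close enough approximations we remain in $\mathcal U$.

We obtain
$$F=y^{d-3}(y-r)(y-\theta)(y-\bar\theta)\in K[y],$$
satisfying (6.1) with $\gamma\in K$ and $N\in K[y]$. Write $N=(y-s)^2-\delta$. Since $P$ is irreducible, $\delta\in K$ is a nonsquare unit at $\ell$. The triple $(F,\theta,\delta)$ is a shape over $K'$.

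**Step 3: maximality over $K'$.** By Chebotarev's theorem, choose a place $w\ne\ell$ of $K$ such that $\delta$ is a square at every place of $K'$ above $w$.

Choose a finite set $B_0$ of places of $K$, containing $w$ but not $\ell$, such that every place of $K'$ not above $B_0\cup\{\ell\}$ is regular and has $\bar\theta$ and $\theta-\bar\theta$ as units. Choose $q\notin B_0\cup\{\ell\}$ unramified in $K'$.

By strong approximation in $K$, choose $\lambda\in K$ such that:

* $\lambda\gamma\equiv C_0$ at $\ell$, and $\lambda$ is a uniformizer at $q$;
* $\lambda$ is small enough for Lemma 4.2 at all places of $K'$ above $B_0\setminus\{w\}$;
* $\lambda$ is integral at every remaining place other than $w$.

Then $f\in K[x]$, and $f(t)=f(\bar t)=0$.

Apply Proposition 4.1 with $K'$ as both the base field and the extension. Take $\ell_1$ as the distinguished place, and let $B$ consist of $\ell_2$ and the places above $B_0$. Conditions 1 and 2 hold by construction, and condition 3 holds by Lemma 4.3. Condition 4 holds above $B_0$ by Lemma 4.2 and the choice of $w$.

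At $\ell_2$, Lemma 4.3 and (6.1) give
$$a_n\equiv1-\frac{d-1}{d}=\frac1d .$$
So $a_n$ and $\delta$ are both units there, and the symbol is trivial. Hence $(f,t)$ is maximal over $K'$, and the proposition provides the places $v_n$.

**Step 4: passing to $E$.** Let $I$ be a nonempty finite set of positive integers with largest element $n$. Put $D=\prod_{m\in I}\operatorname{disc}(f^m-t)$.

Modulo $v_n$, the points $0,t,\bar t$ are distinct, they all map to $0$, and $f^n(C)\equiv t$. So the orbit of $C$ meets $t$ only at time $n$, and it never meets $\bar t$. By Lemma 3.2(1), applied with $\beta=t$ and with $\beta=\bar t$, the valuation $v_n(D)$ is odd and $v_n(\bar D)$ is even. Thus neither $D$ nor $D\bar D$ is a square in $K'$.

It follows that $K'(\sqrt D)$ is not Galois over $K$. It therefore does not lie in the abelian extension $E$. By Lemma 2.2, $(f,t)$ is maximal over $E$, and $f(x+t)-t$ is the required polynomial.

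If $K=\mathbb Q$ and $E=\mathbb Q^{\rm ab}$, we may take $K'=\mathbb Q(i)$ and $w=\infty$. Then $f\in\mathbb Z[x]$ and $t\in\mathbb Z[i]$.

### Degrees $2$ and $3$ over $\mathbb Q^{\rm ab}$

It suffices to find $\phi\in\mathbb Q[y]$ of degree $d$ and $t_0\in\mathbb Q$ such that:

1. every $\phi^n-t_0$ is irreducible over $\mathbb Q$;
2. $\phi-t_0$ has a root $t\in\mathbb Q^{\rm ab}$;
3. for every $n\ge2$, some $\tau_n\in G_{\mathbb Q}$ acts on $T_n$ as a single transposition of leaves.

Indeed, after conjugating $\tau_n$ we may assume that it is supported in the subtree rooted at $t$. Transitive groups of prime degree are primitive, so $(\phi,t)$ is maximal over $\mathbb Q(t)$ by Proposition 2.3.

Choose $\sigma\in G_{\mathbb Q}$ moving $t$. The commutator $\tau_n\sigma\tau_n^{-1}\sigma^{-1}$ lies in $G_{\mathbb Q^{\rm ab}}$. It acts on the first $n-1$ levels of the subtree at $t$ as a single transposition of leaves. By Lemma 2.2, $(\phi,t)$ is maximal over $\mathbb Q^{\rm ab}$. Conjugating $\phi$ to a monic polynomial requires at most the square root of a rational number, which lies in $\mathbb Q^{\rm ab}$.

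For $d=2$, take $\phi=y^2-y+1$ and $t_0=0$. This pair is maximal over $\mathbb Q$ [O2], so it has all three properties.

For $d=3$, take $\phi=189y^2(1-y)$ and $t_0=1$. By induction and Newton polygons, every root of $\phi^n-1$ has $7$-adic valuation $-(3^n-1)/(2\cdot3^n)$. This has denominator $3^n$, which proves property 1. The discriminant of $\phi-1$ is $(189\cdot27)^2$, so its splitting field is cyclic. This proves property 2.

The critical points of $\phi$ are $0$ and $2/3$. Put $u_n=\phi^n(2/3)$. Then $u_1=28$, we have $u_n\equiv3\pmod5$ for all $n\geq1$, and $42\mid u_n$ for $n\ge2$. Since $\pm2$ are nonsquares modulo $5$, for each $n\ge2$ some prime $p\nmid42$ divides $u_n-1$ to an odd power.

As $\phi(1)=\phi(0)=0$, we have $u_m\not\equiv1\pmod p$ for $m<n$. Hence $\phi^{n-1}-1$ is separable modulo $p$, and the only multiple root of $\phi^n-1$ modulo $p$ is the double root $2/3$. By the chain rule, as in (3.1), $\operatorname{disc}(\phi^n-1)$ is a $p$-adic unit times $u_n-1$. So inertia at $p$ contains an element acting on $T_n$ as a single transposition of leaves. This proves property 3 and completes the proof of Theorem B. ∎
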